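\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TP}{\mathbb{T}^n}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\val}{\mathfrak{v}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{subsection}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
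\newtheorem{rem}[equation]{Remark}
\newtheorem{ass}[equation]{Assumption}
\newtheorem{ex}[equation]{Example}

\title{Tropical tangents for complete intersections of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the tropicalization of the graph of the Gauss map, with multiplicities, for a complete intersection $X$ of any dimension in a torus. The tropical hypersurfaces need not be smooth or transverse, and the residue characteristic is arbitrary. We require that either the valuations or the lowest order parts of the coefficients be general, and show that some such hypothesis is necessary. For curves we obtain a closed formula for every tropical tangent. In any dimension, we express the tropical tangential variety as a projection of an explicit iterated corner locus on a tropical linear space.
\end{abstract}
\maketitle
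\tableofcontents

\section{Introduction}
\subsection{Background and related work}
The \emph{Gauss map} of an $m$-dimensional variety $X\subset\PP^n$ is the rational map
\[
\G_X:X\dashrightarrow\Gr(m+1,n+1),\qquad P\mapsto T_PX.
\]
Several classical constructions factor through it. For instance, the \emph{tangential variety} $\tau(X)$ is the closure of the union of the spaces $T_PX$.

Suppose that the ground field $\KK$ is algebraically closed and carries a non-trivial valuation $\val:\KK\to\RR\cup\{\infty\}$. Following N.~Ilten and Y.~Len \cite{IL}, we call $\beta$ a \emph{tropical tangent} at $\alpha\in\trop(X)$ if some smooth point $P\in X$ tropicalizes to $\alpha$ and the Pl\"ucker vector of $T_PX$ tropicalizes to $\beta$. The problem is to find all tropical tangents from the exponents and the valuations of the coefficients of equations for $X$.

Ilten and Len solved this problem for complete intersection curves in residue characteristic zero \cite[Theorem 3.7.12]{IL}, under four hypotheses. The tropical hypersurfaces meet transversely; each has exactly three minimal terms on its cells of codimension one; the valuations of the coefficients avoid countably many hyperplanes; and the lowest order parts of the coefficients are general. Their solution is an iterative algorithm. They obtain a closed formula, valid for all coefficients, where $\trop(X)$ is in general position with respect to the coordinate directions \cite[Theorem 1.2.1]{IL}. They point out that a geometric description is missing otherwise \cite[\S4.3]{IL}. Earlier work on tropical tangency includes Izhakian's study of duals of hypersurfaces with general coefficients \cite{Izh} and the description of duals of tropically smooth plane curves and surfaces in $\PP^3$ \cite{IL19}.

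Our methods draw on several sources. Tangency conditions are linear in the coefficients of the equations, a fact exploited tropically by Dickenstein, Feichtner and Sturmfels \cite{DFS} and by Dickenstein and Tabera \cite{DT}. Esterov \cite{EsSchon,EsECI} tropicalizes systems of fixed linear combinations of general monomials by iterated corner loci; see also \cite{EMM}. We adapt his method to linear combinations that vary over a Grassmannian. Like \cite{IL}, we rely on the lifting theorems of Osserman and Payne \cite{OP}. Our use of general valuations is close to the tropical flatness of Helminck and Ren \cite{HR}.

\subsection{Our approach and results}\label{sec:results}
Let $T\subset\PP^n$ be the dense torus, $M=\{w\in\ZZ^{n+1}\mid\sum w_j=0\}$ its character lattice, and $\TP=\RR^{n+1}/(1,\ldots,1)$. We consider a smooth complete intersection
\[
X=V(f_1,\ldots,f_k)\subset T,\qquad f_i=\sum_{w\in\A_i}c_{iw}x^w,\qquad \A_i\subset M,\ c_{iw}\in\KK^*,
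\]
of dimension $m=n-k\geq1$; see Assumption \ref{ass}. Nothing is assumed about the closure of $X$ in $\PP^n$. We call the system \emph{general} if \emph{at least one} of the following holds:
\begin{enumerate}
\item[(L)] the lowest order parts of the $c_{iw}$ avoid a certain proper closed subset, which depends on the $\A_i$ and on the valuations $\val(c_{iw})$;
\item[(V)] the valuations $\val(c_{iw})$ avoid a certain finite union of affine hyperplanes, which depends on the $\A_i$.
\end{enumerate}
In case (L) the valuations are arbitrary, and in case (V) the lowest order parts are.

We begin with curves, so let $k=n-1$. Fix a point $\alpha\in\trop(X)$ that is \emph{rational}, meaning that it has coordinates in the value group. Put $\ell_{iw}(\alpha)=\val(c_{iw})+\alpha\cdot w$, choose $b_i\in\A_i$ minimizing this quantity, and set $h_i(w)=\ell_{iw}(\alpha)-\ell_{ib_i}(\alpha)$. For $u,u'\in M$ define
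\begin{align*}
\nu(u)&=\min_{w_j\in\A_j}\Big(\val\det\big(u,w_1-b_1,\ldots,w_k-b_k\big)+\sum_j h_j(w_j)\Big),\\
\nu_i(u,u')&=\min_{w_j\in\A_j,\ j\ne i}\Big(\val\det\big(u,u',(w_j-b_j)_{j\neq i}\big)+\sum_{j\ne i} h_j(w_j)\Big),\\
\kappa_i&=\min_{w,w'\in\A_i}\big(h_i(w)+h_i(w')+\nu_i(w-b_i,w'-b_i)\big).
\end{align*}
Determinants are taken in a basis of $M$. In residue characteristic zero their valuations are $0$ or $\infty$. When $\nu(u)$ and $\nu(u')$ are finite, set
\[
\omega_i(u,u')=\kappa_i+\nu_i(u,u')-\nu(u)-\nu(u').
\]

Let $\eps_0,\ldots,\eps_n$ be the standard basis of $\ZZ^{n+1}$. For $I=\{a<b\}$ write $u_I=\eps_b-\eps_a$, and let $\I$ be the set of $I$ with $\nu(u_I)<\infty$. The remaining Pl\"ucker coordinates vanish on every tangent line, and we omit them. For $I,J\in\I$ and $1\le i\le k$ put
\[
\beta^0_I=\nu(u_I)+\sum_{j\in I}\alpha_j,\qquad
R_{J,i}=\Big\{\big(\beta^0_I+\min\{s,\omega_i(u_J,u_I)\}\big)_{I\in\I}\ \Big|\ s\geq0\Big\}.
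\]
The vector $\beta^0$ is the tangent found in \cite[\S3.5]{IL} when no cancellation occurs. We refer to the piecewise linear paths $R_{J,i}$ as \emph{rays}.

It remains to say which rays occur. Let $e$ run over the primitive directions in which $\trop(X)$ leaves $\alpha$, with multiplicities $\bm(e)$. For each $e$, choose a tuple $(w_1^e,\ldots,w_k^e)$ attaining the minimum that defines $\nu(u_J)$ at $\alpha+\eta e$ for small $\eta>0$. Set
\begin{equation}\label{eqn:theta}
\theta_{J,i}=-\sum_e\bm(e)\,e\cdot w_i^e.
\end{equation}
We call $(J,i)$ \emph{active} if $\sum_j\theta_{J,j}>0$, where the sum is over those $j$ with $\omega_j(u_J,u_I)=\omega_i(u_J,u_I)$ for all $I\in\I$.

\begin{thm}[See Theorems \ref{thm:curves} and \ref{thm:curvemult} and Corollary \ref{cor:V}]\label{thm:A}
Let $X$ be a curve defined by a general system. The tropical tangents at $\alpha$ are exactly $\beta^0$ and the rational points of the rays $R_{J,i}$ with $(J,i)$ active. In the tropicalized graph of $\G_X$, an edge $E$ over $\alpha$ has multiplicity
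\[
\sum_{i\,:\,E\subset R_{J,i}}\theta_{J,i},
\]
where $J$ is any index maximizing $\beta_J-\beta^0_J$ along $E$.
\end{thm}

This removes three of the four hypotheses of \cite[Theorem 3.7.12]{IL}, along with the restriction on the characteristic, and replaces the algorithm by a formula. The proof also gives a geometric description. At every point $P\in X$, one of the surfaces $V(f_j\mid j\ne i)$ has a tangent plane in whose Pl\"ucker coordinates no cancellation occurs. The tropicalization of this plane is recorded by $\nu_i$, and $R_{J,i}$ is a path in its pencil of tropical lines through $\alpha$.

Now let $m$ be arbitrary. For $1\le r\le m+1$, let $I_r(X)\subset X\times\Gr(r,n+1)$ be the variety of pairs $(P,\Pi)$, where $\Pi$ is an $(r-1)$-plane contained in $T_PX$. Thus $I_{m+1}(X)$ is the graph of the Gauss map, and $I_1(X)$ dominates $\tau(X)$. In \S\ref{sec:notation} we define a variety $G_r\subset\Gr(r,n+1)$ depending only on the supports $\A_i$, a linear map $\pi$, and explicit tropical polynomials $\varphi_{ij}$ for $0\le j\le d_i$. We put $\varphi_{i,-1}=0$.

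\begin{thm}[See Theorem \ref{thm:cycle} and Corollary \ref{cor:V}]\label{thm:B}
Let $X$ be defined by a general system. Then, as weighted polyhedral complexes,
\begin{equation}\label{eqn:main}
\trop(I_r(X))=\pi_*\Big(\prod_{i=1}^k\prod_{j=0}^{d_i}(\varphi_{ij}-\varphi_{i,j-1})\cdot\big(\TP\times\trop(G_r)\big)\Big).
\end{equation}
Here the product denotes an iterated corner locus.
\end{thm}

Under (V), the support of this complex is described by conditions of the form ``the minimum is attained twice'' (Theorem \ref{thm:all}). The complex $\trop(G_1)$ is a tropical linear space, so we get a combinatorial description of $\trop(\tau(X))$ in every dimension (Corollary \ref{cor:tau}).

One might hope to drop generality altogether. This is impossible, even for curves cut out transversely by tropically smooth hypersurfaces (Proposition \ref{prop:necessary}). For $m\geq2$, our formula for the Gauss map takes as input the complex $\trop(G_{m+1})$, a variant of the tropical Grassmannian which we do not compute. Input of this kind is also unavoidable: every tropical Grassmannian can be read off from the tropical tangents at one vertex of a suitable complete intersection (Proposition \ref{prop:universal}).

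\subsection{Organization}
We collect the tools we need in \S\ref{sec:prelim}. Curves are treated in \S\ref{sec:curves}. In \S\ref{sec:higher} we prove Theorem \ref{thm:B}, pass from (L) to (V) in both theorems, and discuss tangential varieties. The two limitations just mentioned are established in \S\ref{sec:limits}. We first illustrate Theorem \ref{thm:A}.

\begin{ex}[A curve in $\PP^3$]\label{ex:running}
Over the complex Puiseux series, set $x_0=1$ and
\[
f_1=x_2-1-t(x_1+x_1^{-1}),\qquad f_2=x_3-1-t^2(x_1+cx_1^{-1}),
\]
with $c\in\mathbb{C}$ general. The point $\alpha=0$ lies inside an edge of direction $\pm(1,0,0)$. Both equations have a tie between non-minimal terms there, so \cite[Theorem 3.7.12]{IL} does not apply.

We find $\nu(u_{02})=\nu(u_{23})=1$, $\nu(u_{03})=2$, and $\nu(u_I)=0$ otherwise. The non-zero weights are $\theta_{02,1}=\theta_{23,1}=\theta_{03,2}=2$. On the corresponding three rays, the only non-zero $\omega_i(u_J,u_I)$ with $I\neq J$ is $\omega_1(u_{02},u_{23})=1$. Hence two branches leave $\beta^0$. Along one of them only $\beta_{03}$ increases. Along the other, $\beta_{02}$ and $\beta_{23}$ increase together by $1$, after which either may continue alone. All multiplicities are $2$.
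\end{ex}

\section{Preliminaries}\label{sec:prelim}
\subsection{Tropical basics}
Write $\Gamma$, $\cO$ and $\FF$ for the value group, valuation ring and residue field of $\KK$. Fix a splitting $\lambda\mapsto t^\lambda$ of $\val$. The \emph{lowest order part} $\tilde c\in\FF^*$ of $c\in\KK^*$ is the residue of $t^{-\val(c)}c$. We apply this coordinatewise to points of a torus.

Let $Y$ be a pure-dimensional closed subscheme of a torus. We use the following facts from \cite[Chapters 2 and 3]{MS} and \cite[\S2]{OP}. For rational $z\in\trop(Y)$, the lowest order parts of the points of $Y$ over $z$ are exactly the $\FF$-points of the initial degeneration $\ini_zY$. This scheme has the same pure dimension as $Y$, and its tropicalization is the star of $\trop(Y)$ at $z$, with the same multiplicities. Only finitely many initial degenerations occur. Finally, tropicalization of cycles commutes with push-forward along homomorphisms of tori \cite[Theorem C.1]{OP}.

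\subsection{Lifting}
We use two lifting results.

\begin{thm}[{\cite[Theorem 1.1 and \S5.1]{OP}}]\label{thm:OP}
Let $Y,Y'$ be subvarieties of a torus. Suppose that $\trop(Y)\cap\trop(Y')$ has codimension $\operatorname{codim}Y+\operatorname{codim}Y'$ near $z$. Then near $z$ it equals $\trop(Y\cap Y')$, and the tropicalization of the intersection cycle $Y\cdot Y'$ is the stable intersection of $\trop(Y)$ and $\trop(Y')$.
\end{thm}

\begin{lemma}\label{lemma:hensel}
Suppose that the reductions of $g_1,\ldots,g_q\in\cO[M]$ cut out a scheme of dimension $n-q$ at a point $\bar P$. Then $\cO[M]/(g_1,\ldots,g_q)$ is flat over $\cO$ at $\bar P$. If $q=n$, the number of common zeros of the $g_i$ reducing to $\bar P$, counted with multiplicity, is the multiplicity of $\bar P$ as a zero of the reductions.
\end{lemma}
\begin{proof}
The reductions form a regular sequence, which gives flatness \cite[11.3.8]{EGA}. Since $\KK$ is algebraically closed, $\cO$ is henselian. For $q=n$ the local ring at $\bar P$ is therefore finite over $\cO$ \cite[18.5.11]{EGA}, and hence free.
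\end{proof}

\subsection{Corner loci}
Let $\Sigma$ be a balanced weighted complex, and let $\psi$ be a continuous function that is affine with integral slopes on each cell. Given a cell $\tau$ of codimension one, choose for each maximal cell $\sigma\supset\tau$ a real vector $n_\sigma$ representing the primitive generator of $\sigma$ modulo $\tau$, in such a way that $\sum\bm(\sigma)n_\sigma=0$. The \emph{corner locus} $\psi\cdot\Sigma$ gives $\tau$ the weight $-\sum\bm(\sigma)\partial_{n_\sigma}\psi$; see \cite{AR}. The sign is chosen for the minimum convention.

The next lemma is a form of the Poincar\'e--Lelong formula; compare \cite[\S1.4]{EsSchon} for the trivial valuation. We include a proof of the version we need.

\begin{lemma}\label{lemma:corner}
Let $Y$ be an irreducible subvariety of a torus, of dimension $d\geq1$. Let $g\ne0$ be a regular function on $Y$, and let $\psi$ be a function on $\trop(Y)$ as above. Suppose that for each rational $z$, we have $\val(g(P))=\psi(z)$ for all $P\in Y$ over $z$ whose lowest order part avoids a closed subset of $\ini_zY$ of dimension less than $d$. Then $\trop(\dv g)=\psi\cdot\trop(Y)$.
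\end{lemma}
\begin{proof}
Subdivide $\trop(Y)$ so that both sides lie in its $(d-1)$-skeleton. Let $p$ be the quotient map to $(\KK^*)^d$ by a general subtorus. Its tropicalization, also denoted $p$, is injective on every cell, and the images of distinct $(d-1)$-cells meet in smaller dimension. It thus suffices to prove the equality after applying $p_*$.

The kernel of $p$ meets the recession fan of $\trop(Y)$ trivially. This fan is the tropicalization of $Y$ for the trivial valuation \cite[Theorem 3.5.6]{MS}, so $p|_Y$ is finite by the valuative criterion. The norm $N(g)$ is then a Laurent polynomial with $\dv N(g)=p_*\dv g$ \cite[Proposition 1.4]{Ful}. Hence $p_*\trop(\dv g)=\Psi\cdot\RR^d$, where $\Psi$ is the tropical polynomial of $N(g)$.

For a cell $\sigma$, let $\iota_\sigma$ be the index of the image under $p$ of the lattice parallel to $\sigma$ in its saturation. Take $Q\in(\KK^*)^d$ with general valuation and general lowest order part. Then $N(g)(Q)$ is the product of the values of $g$ on the fiber over $Q$. By Theorem \ref{thm:OP}, this fiber has $\bm(\sigma)\iota_\sigma$ points over each maximal cell $\sigma$ with $\trop(Q)\in p(\sigma)$. Their lowest order parts avoid the exceptional subsets, whose images are not dense. Therefore, at general points,
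\[
\Psi=\sum_\sigma\bm(\sigma)\,\iota_\sigma\cdot\psi\circ(p|_\sigma)^{-1},
\]
where each summand is extended by zero outside $p(\sigma)$.

Fix a $(d-1)$-cell $\tau$ and a primitive generator $e$ of $\ZZ^d$ modulo the directions of $p(\tau)$. Choose the $n_\sigma$ so that $p(n_\sigma)=a_\sigma e$. Then $\sum\bm(\sigma)n_\sigma=0$ and $\iota_\sigma=\iota_\tau|a_\sigma|$. At a general point of $p(\tau)$, the derivatives of $\Psi$ in the directions $\pm e$ thus add up to $\iota_\tau\sum\bm(\sigma)\partial_{n_\sigma}\psi$. This says that $\Psi\cdot\RR^d=p_*(\psi\cdot\trop(Y))$.
\end{proof}

\subsection{Complete intersections}\label{sec:ci}
Let $C=\prod(\KK^*)^{\A_i}$ be the torus of coefficients. Either of (L) and (V) can be used to keep $c=(c_{iw})$ off a prescribed hypersurface of $C$: we ask that the initial form of its equation not vanish at $\tilde c$, or that it be a monomial.

\begin{ass}\label{ass}
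The variety $X$ is non-empty and the Jacobian matrix of $f_1,\ldots,f_k$ has rank $k$ at each of its points. The same holds for all coefficients in a dense open subset of $C$.
\end{ass}

When $\KK$ has characteristic zero, the rank conditions are automatic for general systems by generic smoothness, whatever the residue characteristic.

For $P\in X$ put
\[
\rho_i(P)=\sum_{w\in\A_i}c_{iw}P^w\,w\in M\otimes\KK\subset\KK^{n+1}.
\]
The affine cone over $T_PX$ consists of the coordinatewise products $P\xi$, where $\xi\in\KK^{n+1}$ satisfies $\rho_i(P)\cdot\xi=0$ for all $i$. Since $f_i(P)=0$, we may replace the vector $w$ in this sum by $w-b$ for any fixed $b\in\A_i$.

\section{The Tropical Gauss Map of a Curve}\label{sec:curves}
\subsection{Pl\"ucker coordinates}
In this section $k=n-1$, and we use the notation of \S\ref{sec:results}. Fix a rational point $\alpha\in\trop(X)$. We rescale each $f_i$ by a power of $t$ so that $\ell_{iw}(\alpha)=h_i(w)$. Reductions of Laurent polynomials are taken after the substitution $x\mapsto t^\alpha x$. Consider the free $\cO$-modules
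\[
\cH_i=\Big\{y_i\in\cO^{\A_i}\ \Big|\ \sum_wt^{h_i(w)}y_{iw}=0\Big\},
\]
with coordinates $y_{iw}$ for $w\neq b_i$, and their reductions $H_i=\cH_i\otimes\FF$. A point $P\in X$ over $\alpha$ gives a point of $\prod\cH_i$ via $y_{iw}=t^{-h_i(w)}c_{iw}P^w$. We extend $\rho_i$ to all of $\cH_i$ by
\[
\rho_i=\sum_wt^{h_i(w)}y_{iw}(w-b_i),
\]
and define multilinear forms
\[
z_u=\det(u,\rho_1,\ldots,\rho_k),\qquad z^i_{u,u'}=\det\big(u,u',(\rho_j)_{j\ne i}\big).
\]
The smallest valuations of their coefficients are $\nu(u)$ and $\nu_i(u,u')$. In particular these numbers do not depend on the choice of the $b_j$. When they are finite, we write $D_u$ and $D^i_{u,u'}$ for the reductions of $t^{-\nu(u)}z_u$ and $t^{-\nu_i(u,u')}z^i_{u,u'}$. These are non-zero polynomials on $\prod H_i$. For $y\in\prod\cH_i$ and $\nu(u)<\infty$, we measure cancellation by
\[
\lambda(u)=\val(z_u(y))-\nu(u)\in[0,\infty].
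\]

By \S\ref{sec:ci}, the Pl\"ucker coordinates of $T_PX$ are $p_I=z_{u_I}\prod_{j\in I}x_j$. The tropical tangent given by $P$ is thus
\begin{equation}\label{eqn:beta}
\beta_I=\beta^0_I+\lambda(u_I).
\end{equation}
As in \cite{IL}, we only consider tangents for which $\beta_I$ is finite for all $I\in\I$.

\subsection{Genericity conditions}
Let $S\subset M$ consist of the $u_I$ and the elements of the difference sets $\A_i-\A_i$. Let $\D$ be the set of irreducible factors, up to scalars, of the $D_u$ and $D^i_{u,u'}$ for $u,u'\in S$. By multilinearity, each $D\in\D$ is linear in $y_i$ for $i$ in some subset of $\{1,\ldots,k\}$, and does not involve the other $y_i$. We call this subset the \emph{block} of $D$. The blocks of the factors of any $D_u$ partition $\{1,\ldots,k\}$.

Let $\bar X_\alpha$ be the subscheme of the torus over $\FF$ cut out by the reductions of the $f_i$. We regard each $D\in\D$ as a function on it via $y_{iw}=\tilde c_{iw}x^w$.

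\begin{defn}
The system is \emph{non-degenerate} if for every rational $\alpha\in\trop(X)$, the scheme $\bar X_\alpha$ is a curve, each $D\in\D$ has finitely many zeros on it, and no two elements of $\D$ have a common zero on it.
\end{defn}

In this case $\bar X_\alpha=\ini_\alpha X$ by Lemma \ref{lemma:hensel}.

\begin{lemma}\label{lemma:nondeg}
For any valuations, a system with general lowest order parts is non-degenerate.
\end{lemma}
\begin{proof}
Let $Z\subset\prod H_i$ be closed of codimension $q$. The pairs $(\tilde c,x)$ with $(\tilde c_{iw}x^w)\in Z$ form a variety isomorphic to an open subset of $Z\times(\FF^*)^n$. Its dimension is at most $\sum|\A_i|+1-q$, so its fiber over a general $\tilde c$ has dimension at most $1-q$. Apply this to $\prod H_i$, to the $V(D)$, and to the $V(D,D')$. The coefficients of $D_u$ and $D^i_{u,u'}$ are lowest order parts of finitely many fixed determinants. Hence only finitely many $Z$ arise as $\alpha$ varies.
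\end{proof}

\begin{rem}
In the setting of \cite{IL}, \emph{non-colliding valuations} in the sense of \cite[\S3.4]{IL} imply non-degeneracy for all lowest order parts. Indeed, each element of $\D$ is then a variable or, up to a monomial factor, of the form $\chi-a$ with $a\in\FF^*$. Here $\chi$ is a single Laurent monomial determined by $\alpha$. It is non-constant on each component of $\bar X_\alpha$: at a vertex because it is a ratio of two terms of the trinomial, and on an edge because the critical locus is finite.
\end{rem}

\subsection{Simultaneous cancellation}
The next proposition takes the place of the algorithm in \cite[\S3.7]{IL}. Throughout, $u$ and $u'$ are elements of $S$ on which $\nu$ is finite.

\begin{prop}\label{prop:pencil}
Let $y\in\prod\cH_j$. Suppose that exactly one $D\in\D$ vanishes at the reduction $\bar y$, and let $i$ belong to its block. Then the minimum of
\[
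\lambda(u),\qquad\lambda(u'),\qquad\omega_i(u,u')
\]
is attained at least twice.
\end{prop}
\begin{proof}
Write $[q,q']=z^i_{q,q'}(y)$. The polynomials $D^i_{q,q'}$ do not involve $y_i$, so they are not divisible by $D$. Hence $\val[q,q']=\nu_i(q,q')$ for all $q,q'\in S$. In particular the bracket is non-zero. It descends to a non-degenerate alternating form on the plane
\[
Q=(M\otimes\KK)/\langle\rho_j(y)\mid j\neq i\rangle.
\]
Let $\Lambda\subset Q$ be the $\cO$-module generated by the vectors $t^{h_i(w)}(w-b_i)$ for $w\in\A_i$. The map $\rho_i:\cH_i\to\Lambda$ is onto, and
\[
z_u=\pm[u,\rho_i],\qquad\nu(u)=\min_{q\in\Lambda}\val[u,q],\qquad\kappa_i=\min_{q,q'\in\Lambda}\val[q,q'].
\]
If $\Lambda=\cO q$ has rank one, then $\kappa_i$ and $\omega_i$ are infinite. Writing $\rho_i(y)=aq$, we get $\lambda(u)=\lambda(u')=\val(a)$, as required.

Suppose that $\Lambda$ has rank two. Call an element of $\Lambda$ \emph{primitive} if it is non-zero in $\Lambda\otimes\FF$. We claim that $\rho_i(y)$ is primitive. Choose a basis of $\Lambda$ among the given generators, consisting of multiples of $u_1,u_2\in S$. Up to units, the coordinates of $\rho_i$ in this basis are $t^{-\nu(u_2)}z_{u_2}$ and $t^{-\nu(u_1)}z_{u_1}$. So when the $\bar y_j$ with $j\ne i$ are held fixed, $D_{u_1}$ and $D_{u_2}$ become independent linear forms on $H_i$. If $D$ divided both, the quotients would not involve $y_i$, and these forms would be proportional. Hence one of $D_{u_1},D_{u_2}$ is non-zero at $\bar y$, which proves the claim.

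The vector $u^\circ=t^{\kappa_i-\nu(u)}u$ is primitive, and
\[
\val[u^\circ,\rho_i(y)]=\kappa_i+\lambda(u),\qquad\val[u^\circ,u'^\circ]=\kappa_i+\omega_i(u,u').
\]
Any three vectors of $Q$ satisfy $[q,q']q''+[q',q'']q+[q'',q]q'=0$. If they are primitive, the smallest valuation of the three brackets must occur twice. Apply this to $u^\circ$, $u'^\circ$ and $\rho_i(y)$.
\end{proof}

\begin{cor}\label{cor:block}
If $i$ and $j$ lie in the block of a factor $D$ of $D_u$, then $\omega_i(u,u')=\omega_j(u,u')$ for all $u'$.
\end{cor}
\begin{proof}
Lift a general point of $V(D)\subset\prod H_l$ to a point $y\in\prod\cH_l$. No other element of $\D$ vanishes at $\bar y$. As in the previous proof, the coefficient of some $y_{iw}$ in $t^{-\nu(u)}z_u$ is a unit at $y$. Adjusting this coordinate without changing $\bar y$, we may assume that $z_u(y)=0$. Then $\lambda(u)=\infty$, and Proposition \ref{prop:pencil} gives $\omega_i(u,u')=\lambda(u')=\omega_j(u,u')$.
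\end{proof}

\subsection{The tropical tangents}
We next count the points at which a given factor vanishes.

\begin{lemma}\label{lemma:count}
Assume that the system is non-degenerate. Let $J\in\I$, and let $D$ be an irreducible factor of $D_{u_J}$ with block $B$. Counted with multiplicity, $D$ has $\sum_{i\in B}\theta_{J,i}$ zeros on $\bar X_\alpha$.
\end{lemma}
\begin{proof}
Pass to the smooth projective models of the components of $\bar X_\alpha$, each counted with its multiplicity. At each point $q$ at infinity, the orders of the characters form a vector $l_qe$, where $l_q>0$ and $e$ is a direction of $\trop(X)$ at $\alpha$. The $l_q$ belonging to a given $e$ add up to $\bm(e)$ \cite[\S2.7]{OP}. Since principal divisors have degree zero, it suffices to show that
\begin{equation}\label{eqn:ord}
\operatorname{ord}_qD=l_q\sum_{i\in B}e\cdot w_i^e.
\end{equation}

Use the $b_i$ chosen at $\alpha'=\alpha+\eta e$, with $\eta\in\Gamma$ small and positive. They are also minimizers at $\alpha$. Give $y_{iw}$ the weight $e\cdot w$. The lowest weight part $\ini_eD_{u_J}$ is the polynomial $D_{u_J}$ attached to $\alpha'$, and it contains the monomial $\prod_iy_{iw_i^e}$. The factors of $D_{u_J}$ involve disjoint sets of variables, so $\ini_eD$ has weight $\sum_{i\in B}e\cdot w_i^e$.

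The leading coefficients of the coordinates at $q$ form a point of $\bar X_{\alpha'}$. The orbit of this point under the one-parameter subgroup $e$ also lies in $\bar X_{\alpha'}$. If $\ini_eD$ vanished at the point, it would vanish on the orbit, contrary to non-degeneracy at $\alpha'$. This proves \eqref{eqn:ord}.
\end{proof}

\begin{thm}\label{thm:curves}
For a non-degenerate system, the tropical tangents at $\alpha$ are $\beta^0$ and the rational points of the active rays.
\end{thm}
\begin{proof}
By Corollary \ref{cor:block}, the sum in the definition of an active pair $(J,i)$ runs over a union of blocks of $D_{u_J}$. By Lemma \ref{lemma:count}, it is positive exactly when one of the corresponding factors has a zero on $\bar X_\alpha$. So the active rays are the rays $R_{J,i}$ with $i$ in the block of a factor of $D_{u_J}$ that has such a zero.

Let $P\in X$ lie over $\alpha$ and give a tropical tangent $\beta$. Choose $J$ for which $s=\lambda(u_J)$ is maximal. If $s=0$, then $\beta=\beta^0$. Otherwise a factor $D$ of $D_{u_J}$ vanishes at the lowest order part of $P$, and no other element of $\D$ does. For $i$ in its block, Proposition \ref{prop:pencil} and the maximality of $s$ give
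\begin{equation}\label{eqn:ray}
\lambda(u_I)=\min\{s,\omega_i(u_J,u_I)\}\qquad\text{for all }I\in\I.
\end{equation}
By \eqref{eqn:beta}, $\beta$ lies on an active ray.

Conversely, $\beta^0$ is obtained by lifting a general point of $\bar X_\alpha$. Let $\bar P\in\bar X_\alpha$ be a zero of a factor $D$ of $D_{u_J}$, and let $i$ lie in its block. Take a positive $s\in\Gamma$ different from all $\omega_i(u_J,u_I)$. The reductions of
\[
f_1,\ldots,f_k,\quad t^{-\nu(u_J)}z_{u_J}-t^s
\]
have an isolated zero at $\bar P$. By Lemma \ref{lemma:hensel}, it lifts to a point of $X$ with $\lambda(u_J)=s$. Proposition \ref{prop:pencil} again gives \eqref{eqn:ray}. Thus a dense subset of $\{\alpha\}\times R_{J,i}$ lies in $\trop(I_2(X))$. This set is closed and all its rational points lift to $I_2(X)$, so the theorem follows.
\end{proof}

\subsection{Multiplicities}
For all but finitely many $\alpha$ there are just two directions $\pm e$, and we may take $w^e=w^{-e}$. No ray is then active. Consequently, $\trop(I_2(X))$ is the union of the graph of $\alpha\mapsto\beta^0$ and finitely many rays. We give it a sufficiently fine polyhedral structure.

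\begin{thm}\label{thm:curvemult}
Assume that the system is non-degenerate. An edge in the graph of $\beta^0$ has the multiplicity of its image in $\trop(X)$. An edge $E$ over a point $\alpha$ has the multiplicity stated in Theorem \ref{thm:A}.
\end{thm}
\begin{proof}
The first claim follows by pushing forward to $X$, since $\beta^0$ has integral slopes.

For the second, write $\lambda_I=\beta_I-\beta_I^0$. Choose $J$ with $\lambda_J$ maximal along $E$, and $J'$ with $\lambda_{J'}$ not maximal. As $E$ lies on a ray, its direction is the indicator vector of the maximal coordinates. Hence $\lambda_J-\lambda_{J'}$ has slope $\pm1$ on $E$. Fix a general rational $\beta\in E$, and let $\sigma>0$ be the value of this function at $\beta$. By Theorem \ref{thm:OP}, $\bm(E)$ is the number of points over $(\alpha,\beta)$, with multiplicity, satisfying
\[
t^{-\nu(u_J)}z_{u_J}=t^{\sigma-\nu(u_{J'})}z_{u_{J'}}.
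\]
This equation reduces to $D_{u_J}=0$. By Lemmas \ref{lemma:hensel} and \ref{lemma:count}, a factor with block $B$ accounts for $\sum_{i\in B}\theta_{J,i}$ of its solutions on $X$ over $\alpha$.

Consider one of these solutions, and let $i\in B$. It satisfies $\lambda(u_J)=\lambda(u_{J'})+\sigma$, so Proposition \ref{prop:pencil} gives $\lambda(u_{J'})=\omega_i(u_J,u_{J'})$. If this is infinite, the solution does not lie over $\beta$, and $\beta\notin R_{J,i}$. Otherwise $s=\sigma+\omega_i(u_J,u_{J'})$ differs from all $\omega_i(u_J,u_I)$, since $\sigma$ is general. Then \eqref{eqn:ray} holds, so the solution lies over the unique point of $R_{J,i}$ with $\lambda_J-\lambda_{J'}=\sigma$. In both cases, the solution lies over $\beta$ exactly when $E\subset R_{J,i}$.
\end{proof}

\begin{ex}[The space curve of Ilten and Len]
The running example in \cite{IL} is
\[
f_1=1+x_0^2x_2x_3^{-3}+x_0x_2^3x_3^{-4},\qquad f_2=1+x_1x_2x_3^{-2}+t^3x_0x_1^{-1}.
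\]
At the vertex $\alpha=0$, the edge directions are $(3,1,2)$, $(-1,3,1)$ and $(-2,-4,-3)$. For every $J$ we get $\nu(u_J)=0$, $\theta_{J,1}=5$ and $\theta_{J,2}=0$. Since $\kappa_1=0$, we have $\omega_1(u_J,u_I)=\nu_1(u_J,u_I)$. For $I\ne J$ this is $3$ if $I,J\subset\{1,2,3\}$, and $0$ otherwise. We recover the tangents that \cite[\S3.7]{IL} finds by iteration, with multiplicity $5$ on every edge.
\end{ex}

\section{Higher Dimensions}\label{sec:higher}
\subsection{Notation}\label{sec:notation}
Let $m\geq1$ be arbitrary and fix $1\le r\le m+1$. The variety $I_r(X)$ has dimension $d=m+r(m+1-r)$. Rather than computing the tangent space from the point, we treat both as unknowns. The resulting equations are linear in the coefficients.

Let $V_i\subset\KK^{n+1}$ be the span of $\A_i-\A_i$. Let $\overline G_r\subset\Gr(r,n+1)$ be the closure of the set of subspaces annihilated by some linearly independent $\rho_1\in V_1,\ldots,\rho_k\in V_k$. It is irreducible, being dominated by a Grassmann bundle over an open subset of $\prod V_i$. For example, if every $V_i$ equals $M\otimes\KK$, then $\overline G_r=\Gr(r,n+1)$ for $r\le m$, and $\overline G_{m+1}\cong\Gr(m,n)$.

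Let $\widehat S$ consist of $\eps_0,\ldots,\eps_n$ and the elements of the $\A_i-\A_i$. For a subspace $L$ with basis $\xi_1,\ldots,\xi_r$ and a tuple $\mathbf u\in\widehat S^r$, put $p_L(\mathbf u)=\det(u_a\cdot\xi_b)$. Let $\B$ be the set of $\mathbf u$ for which this does not vanish identically on $\overline G_r$. By multilinearity, $\mathbf u\in\B$ if and only if $u_1,\ldots,u_r,v_1,\ldots,v_k$ are linearly independent over $\KK$ for some $v_i\in\A_i-\A_i$. Define
\[
G_r=\{L\in\overline G_r\mid p_L(\mathbf u)\ne0\text{ for all }\mathbf u\in\B\}.
\]
This is a closed subvariety of the torus $(\KK^*)^\B/\KK^*$. For $\mu\in\trop(G_r)$ we set $\mu(\mathbf u)=\infty$ when $\mathbf u\notin\B$.

Writing $\eps_I=(\eps_j)_{j\in I}$, we tropicalize $I_r(X)$ using the Pl\"ucker coordinates $p_I$ with $\eps_I\in\B$; the others vanish on it. The map $(P,L)\mapsto(P,PL)$ is monomial, with tropicalization
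\[
\pi(\alpha,\mu)=(\alpha,\beta),\qquad\beta_I=\mu(\eps_I)+\sum_{j\in I}\alpha_j.
\]

All $L\in G_r$ induce the same matroid on $\widehat S$. Let $d_i$ be the rank of $\A_i-\A_i$ in this matroid. Choose $(u_{i1},\ldots,u_{ir})\in\B$ whose first $d_i$ entries lie in $\A_i-\A_i$. For $0\le j\le d_i$ and $w_0,\ldots,w_j\in\A_i$, put
\[
\Delta_i(w_0,\ldots,w_j)=\frac{p_L(w_1-w_0,\ldots,w_j-w_0,u_{i,j+1},\ldots,u_{ir})}{p_L(u_{i1},\ldots,u_{ir})},
\]
and let $\Delta_i$ of the empty tuple be $1$. On $G_r$, each $\Delta_i(w_0,\ldots,w_j)$ is zero or a Laurent monomial. Its valuation $\delta_i(w_0,\ldots,w_j)$ is therefore $\infty$ or a difference of two coordinates of $\mu$. The tropical polynomials in Theorem \ref{thm:B} are
\begin{equation}\label{eqn:phi}
\varphi_{ij}(\alpha,\mu)=\min_{w_0,\ldots,w_j\in\A_i}\Big(\delta_i(w_0,\ldots,w_j)+\sum_{a=0}^j\ell_{iw_a}(\alpha)\Big).
\end{equation}
In particular, $\varphi_{i0}$ is the tropicalization of $f_i$.

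\subsection{Equations for tangency}\label{sec:eqns}
Let $\xi_{i1},\ldots,\xi_{ir}$ be the basis of $L$ dual to $u_{i1},\ldots,u_{ir}$. It depends regularly on $L\in G_r$. Set
\[
g_{i0}=f_i,\qquad g_{ij}=\sum_{w\in\A_i}(w\cdot\xi_{ij})\,c_{iw}x^w\quad(1\le j\le d_i).
\]
For $j>d_i$ the vector $\xi_{ij}$ is annihilated by $V_i$. Hence the $g_{ij}$ all vanish at $(P,L)$ if and only if $P\in X$ and $PL$ is tangent to $X$ at $P$. Viewed as linear forms in the terms $c_{iw}x^w$, the functions $g_{i0},\ldots,g_{ij}$ are independent at every $L$. Their maximal minors are the $\Delta_i(w_0,\ldots,w_j)$.

Letting the coefficients vary, we obtain the zero scheme $U\subset C\times T\times G_r$ of the $g_{ij}$. It is open in a vector bundle over $T\times G_r$, and so is reduced and irreducible. Let $W\subset C\times T\times\Gr(r,n+1)$ consist of the triples $(c,P,\Pi)$ such that $P$ is a zero of the system $c$ with Jacobian of rank $k$, and $\Pi$ is tangent at $P$. This variety is irreducible and smooth over $C$ of relative dimension $d$. Its fiber over our given coefficients is $I_r(X)$.

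As $(c,P)$ varies, the tuple $(\rho_i(P))$ fills a dense subset of $\prod V_i$. Therefore the map $L\mapsto PL$ identifies a dense open subset $U^\circ$ of $U$ with a dense open subset of $W$. Comparing dimensions, the number $N=\sum(d_i+1)$ of equations equals $\dim(T\times G_r)-d$.

\begin{lemma}\label{lemma:echelon}
Fix $i$ and a rational point $z\in\TP\times\trop(G_r)$. There are $w_0,\ldots,w_{d_i}\in\A_i$ such that the Laurent polynomials
\[
g'_{ij}=\sum_{w\in\A_i}\frac{\Delta_i(w_0,\ldots,w_{j-1},w)}{\Delta_i(w_0,\ldots,w_{j-1})}\,c_{iw}x^w
\]
have the following properties:
\begin{enumerate}
\item on $T\times G_r$, we have $g'_{ij}\equiv g_{ij}$ modulo $g_{i0},\ldots,g_{i,j-1}$;
\item the terms of $g'_{ij}$ indexed by $w_0,\ldots,w_{j-1}$ vanish, and the term indexed by $w_j$ has minimal valuation at $z$;
\item this minimal valuation is $\varphi_{ij}(z)-\varphi_{i,j-1}(z)$.
\end{enumerate}
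\end{lemma}
\begin{proof}
Expanding the numerator along its last column shows that $g'_{ij}-g_{ij}$ is a linear combination of $g_{i0},\ldots,g_{i,j-1}$. In particular $g'_{ij}\neq0$, and we may choose the $w_j$ successively so that (2) holds.

Evaluate all terms at a point over $z$. The matrix of terms of $g'_{i0},\ldots,g'_{ij}$ has the same maximal minors as that of $g_{i0},\ldots,g_{ij}$, so their smallest valuation is $\varphi_{ij}(z)$. The valuation of each minor is at least the sum of the minimal valuations of the rows. The triangular minor on $w_0,\ldots,w_j$ attains this sum. So the sum is $\varphi_{ij}(z)$, and (3) follows.
\end{proof}

\subsection{Tropicalization}
\begin{thm}\label{thm:cycle}
For any valuations, \eqref{eqn:main} holds when the lowest order parts are general.
\end{thm}
\begin{proof}
List the $g_{ij}$ lexicographically as $g_1,\ldots,g_N$. Let $\psi_1,\ldots,\psi_N$ be the corresponding differences $\varphi_{ij}-\varphi_{i,j-1}$. Put $Y_0=T\times G_r$ and $Y_q=V(g_1,\ldots,g_q)\subset Y_0$.

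Fix a rational $z\in\trop(Y_0)$, and take $g'_1,\ldots,g'_N$ from Lemma \ref{lemma:echelon}. Let $E_q(z)\subset\ini_zY_0$ be the zero set of the initial forms of $g'_1,\ldots,g'_q$ at $z$. These forms are linear in $\tilde c$. By part (2) of the lemma, they are linearly independent at every point of $\ini_zY_0$. Letting $\tilde c$ vary, they thus cut out a locus of codimension $q$. It follows that for general $\tilde c$,
\begin{equation}\label{eqn:dim}
\dim E_q(z)\le\dim Y_0-q.
\end{equation}
Only finitely many initial degenerations and initial forms occur, so we may assume \eqref{eqn:dim} for all $z$ and $q$ at once.

Since $\ini_zY_q\subset E_q(z)$ as sets, every component of $Y_q$ has codimension $q$ in $Y_0$. Let $Y$ be a component of $Y_{q-1}$. On $Y$ we have $g_q=g'_q$. Hence $\val(g_q)=\psi_q(z)$ at each point of $Y$ over $z$ whose lowest order part avoids $E_q(z)$. By \eqref{eqn:dim}, Lemma \ref{lemma:corner} applies to $g_q$ on $Y$. Define cycles by $Z_0=[Y_0]$ and $Z_q=\dv(g_q)\cdot Z_{q-1}$. Induction gives
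\[
\trop(Z_N)=\psi_N\cdots\psi_1\cdot\big(\TP\times\trop(G_r)\big).
\]

It remains to identify $Z_N$. Its support $Y_N$ is the fiber of $U$ over $c$. The complements of $U^\circ$ in $U$ and in $W$ have dimension less than $\dim C+d$. For general $c$, the fiber of $U^\circ$ is therefore dense in both $Y_N$ and $I_r(X)$. This fiber is smooth of codimension $N$ in $Y_0$. At each of its generic points, $g_1,\ldots,g_N$ are thus a regular system of parameters of the local ring of $Y_0$. So all components of $Z_N$ have multiplicity one, and $Z_N$ pushes forward to $[I_r(X)]$. Tropicalizing the push-forward gives \eqref{eqn:main}.
\end{proof}

\subsection{Arbitrary lowest order parts}
Consider the points $(\alpha,\mu)\in\TP\times\trop(G_r)$ such that, for every $i$ and all $w_1,\ldots,w_{d_i}\in\A_i$,
\begin{equation}\label{eqn:twice}
\min_{w\in\A_i}\big(\ell_{iw}(\alpha)+\delta_i(w_1,\ldots,w_{d_i},w)\big)\quad\text{is infinite or attained at least twice.}
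\end{equation}
These conditions are analogues of the Euler derivatives of \cite{DT}. Let $\Sigma_r$ be the image of this set under $\pi$.

\begin{thm}\label{thm:all}
Let $X$ satisfy Assumption \ref{ass}, with no further condition on the coefficients.
\begin{enumerate}
\item We have $\trop(I_r(X))\subset\Sigma_r$.
\item Near any point at which $\Sigma_r$ has dimension $d$, this inclusion is an equality and \eqref{eqn:main} holds.
\item If the valuations avoid a finite union of hyperplanes, then $\Sigma_r$ has dimension $d$ at each of its points.
\end{enumerate}
\end{thm}
\begin{proof}
Put $\gamma=\val(c)$. For fixed $(P,L)$, the fiber of $U$ is the torus part of a linear space of coefficients. The circuits of this linear space are the non-zero forms
\[
\sum_w\Delta_i(w_1,\ldots,w_{d_i},w)P^wc_{iw}.
\]
Circuits form a tropical basis \cite[\S4.3]{MS}, so \eqref{eqn:twice} describes the fiber of $\trop(U)$ over $\gamma$.

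Let $W'$ be the closure of the image of $U$ in the product of $C$, $T$ and the Pl\"ucker torus. Then $\trop(W')$ is the image of $\trop(U)$, and its fiber over $\gamma$ is $\Sigma_r$. Wherever the Jacobian has rank $k$, the variety $W'$ coincides with the torus part of $W$. By Assumption \ref{ass}, $W'$ therefore meets the fiber over $c$ transversely, in the torus part of $I_r(X)$. This proves (1).

In the situation of (2), Theorem \ref{thm:OP} applies to this intersection. It shows that locally $\trop(I_r(X))$ equals $\Sigma_r$, with multiplicities depending only on $\gamma$. We may thus replace $c$ by coefficients with the same valuations and general lowest order parts, and apply Theorem \ref{thm:cycle}.

For (3), consider the cells of $\trop(W')$ whose images in $\trop(C)$ are not full-dimensional. These images lie in finitely many hyperplanes. If $\gamma$ avoids them, the fiber over $\gamma$ of each maximal cell is empty or has dimension $d$.
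\end{proof}

\begin{cor}\label{cor:V}
Theorems \ref{thm:A} and \ref{thm:B} hold under either of \emph{(L)} and \emph{(V)}.
\end{cor}
\begin{proof}
Under (L), use Lemma \ref{lemma:nondeg} and Theorems \ref{thm:curves}, \ref{thm:curvemult} and \ref{thm:cycle}. Under (V), Theorem \ref{thm:all} shows that the weighted complex $\trop(I_r(X))$ does not depend on the lowest order parts. After adding hyperplanes, we may assume that every component of $I_{m+1}(X)$ meets the Pl\"ucker torus. The push-forward $\trop(X)$ is then also independent of the lowest order parts. The tropical tangents are the rational points of $\trop(I_{m+1}(X))$, so both statements reduce to case (L).
\end{proof}

\subsection{Tropical tangential varieties}
For $r=1$ we have $\B\subset\widehat S$, and the input to \eqref{eqn:main} is linear.

\begin{lemma}
The variety $G_1$ consists of all $\xi\in\PP^n$ such that, for $u\in\widehat S$, we have $u\cdot\xi\ne0$ exactly when $u\in\B$.
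\end{lemma}
\begin{proof}
The set $G'$ of such $\xi$ is open in a linear space and contains $G_1$ as a closed subset. The dimension of $V_i\cap\xi^\perp$ is constant on $G'$. So the tuples $(\xi,\rho_1,\ldots,\rho_k)$ with $\rho_i\in V_i\cap\xi^\perp$ form a vector bundle over $G'$. The open subset on which the $\rho_i$ are independent is non-empty, and hence dense. Its image lies in $G_1$, so $G_1=G'$.
\end{proof}

Thus $\trop(G_1)$ is the tropical linear space of the integer vectors $\B$, taken modulo the span of $\widehat S\setminus\B$. In residue characteristic zero it is a Bergman fan. Each $d_i$ is $0$ or $1$, and in the latter case
\[
\varphi_{i1}(\alpha,\mu)=\min_{w,w'\in\A_i}\big(\ell_{iw}(\alpha)+\ell_{iw'}(\alpha)+\mu(w-w')\big)-\mu(u_{i1}).
\]

\begin{cor}\label{cor:tau}
Let $X$ be defined by a general system, and let $\Theta$ be the iterated corner locus in \eqref{eqn:main} for $r=1$. Then $\trop(\tau(X))$ is the image of the support of $\Theta$ under
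\[
(\alpha,\mu)\mapsto\big(\alpha_j+\mu(\eps_j)\big)_{j=0}^n.
\]
If $X$ is irreducible and $I_1(X)\to\tau(X)$ is generically finite, the push-forward of $\Theta$ is the degree of this map times the weighted complex $\trop(\tau(X))$.
\end{cor}
\begin{proof}
By the proof of Theorem \ref{thm:cycle}, $\Theta$ is the tropicalization of an effective cycle, and $\pi$ maps its support onto $\trop(I_1(X))$. By Theorem \ref{thm:all} this remains true under (V). The projection of $I_1(X)$ to the second factor has dense image in $\tau(X)$, and tropicalization commutes with monomial images and push-forwards.
\end{proof}

\section{Limits of the Description}\label{sec:limits}
\subsection{Special coefficients}
Conditions (L) and (V) cannot both be dropped.

\begin{prop}\label{prop:necessary}
There are two tropically smooth surfaces in $\mathbb{T}^3$, meeting transversely, whose lifts with fixed supports and valuations cut out curves $X$ with infinitely many different sets $\trop(\overline{\G_X(X)})$.
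\end{prop}
\begin{proof}
We return to Example \ref{ex:running}, now with any $c\ne1$ of valuation zero. Each tropical surface is the product of a line with a smooth plane tropical curve. The cells on which $\alpha_1$ is constant lie in $\alpha_1=\pm1$ for $f_1$, and in $\alpha_1=\pm2$ for $f_2$. The intersection is therefore transverse.

The curve is parametrized by $x=x_1$. Its tangent line has
\[
p_{01}=x,\qquad p_{02}=t(x-x^{-1}),\qquad p_{03}=t^2(x-cx^{-1}).
\]
Hence
\[
\min\{\beta_{02}-\beta_{01}-1,\ \beta_{03}-\beta_{01}-2\}=\min\{\val(x^2-1),\val(x^2-c)\}.
\]
The maximum of this quantity over all tropical tangents is $\val(c-1)$, which can be any non-negative rational number.
\end{proof}

\subsection{Tropical Grassmannians}
Finally we show that any rule for tropical tangents in all dimensions must compute the tropical Grassmannians of Speyer and Sturmfels \cite{SS}.

\begin{prop}\label{prop:universal}
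For $1\le k<s$ there is a transverse intersection $X\subset(\KK^*)^{ks}$ of $k$ tropically smooth hypersurfaces of degree at most two with the following property. Modulo the lineality space of $\trop(\Gr(k,s))$, a coordinate projection maps the tropical tangents at $\alpha=0$ onto the rational points of $\trop(\Gr(k,s))$.
\end{prop}
\begin{proof}
Use affine coordinates $x_{ij}$ with $1\le i\le k$ and $1\le j\le s$. Put $y_{1j}=x_{1j}$, and $y_{ij}=x_{1j}x_{ij}$ for $i\geq2$. Let $f_i=1+\sum_jy_{ij}$. The $y_{ij}$ form a basis of the character lattice, and in these coordinates $X$ is a product of hyperplanes. So the hypersurfaces are tropically smooth and transverse. Any other choice of coefficients gives a torus translate of $X$.

We have $x_{1j}\,\partial f_i/\partial x_{1j}=y_{ij}$. The Pl\"ucker coordinates of $T_PX$ are, up to sign and reindexing, the maximal minors of the Jacobian. Over $\alpha=0$, the minors using only the columns $x_{11},\ldots,x_{1s}$ thus have the same valuations as the maximal minors of $(y_{ij})$. The matrices $(y_{ij})$ that occur are exactly the $k\times s$ matrices of units with all row sums $-1$.

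Now take any $k\times s$ matrix with non-zero maximal minors. After multiplying by an element of $\mathrm{GL}_k(\cO)$ with general reduction, the entries in each column have equal valuations. Rescale the columns so that all entries are units, and generally enough that all row sums are units. Then rescale the rows to have sum $-1$. These operations change the tropical Pl\"ucker vector only by an element of the lineality space. A small perturbation of the resulting point of $X$ preserves these valuations and makes non-zero every Pl\"ucker coordinate that does not vanish identically.
\end{proof}

\end{document}
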